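\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cO}{{\cal O}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\Dk}{\Delta_{K\pi}}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf Holographic weak interactions of hadrons to all orders:\\[2mm] factorization and $K\to3\pi$ decays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{2cm}
\begin{abstract}
We study nonleptonic kaon decays in 5-dimensional Yang-Mills--Chern-Simons models, with the weak Hamiltonian introduced as a double-trace deformation. This construction has been argued to give only a truncated form of factorization. We show that it gives complete factorization, which doubles its $\cO(p^4)$ weak couplings. We then derive the five $K\to3\pi$ tree amplitudes in closed form, to all orders in momenta and meson masses, for an arbitrary metric and for both $\Delta I=1/2$ and $\Delta I=3/2$. A positivity argument yields optimal, metric-independent lower bounds on the resonance contribution at every chiral order. In particular, the cancellation of direct weak terms found with vector meson dominance is impossible beyond $\cO(p^4)$, and at $\cO(p^4)$ it is excluded by the finite mass of the $a_1$. The bounds also show that no metric with the physical $\rho$ mass reproduces the measured linear slope at tree level, so that spin-1 exchange alone cannot account for these decays.
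\end{abstract}
\end{titlepage}

\section{Introduction}

The gauge/gravity duality~\cite{AdSCFT} has inspired a family of hadronic models in which the pion and the spin-1 mesons are modes of a single 5-dimensional gauge field~\cite{SonSte,SakSug,HirSan}. These models implement chiral symmetry exactly and contain infinitely many narrow resonances, as QCD does at large $N_c$. Their strong chiral Lagrangian is known through $\cO(p^6)$ for a general metric~\cite{Colangelo}.

Much less is known about their weak sector. The $\cO(p^2)$ couplings were estimated from four-current correlators in~\cite{Hambye}. Gazit and Yee~\cite{GazYee} proposed to treat the Fermi interaction as a double-trace deformation~\cite{Witten}, and Cappiello, Cat\`a and D'Ambrosio~\cite{CCD} used this idea to derive the $\Delta S=1$ Lagrangian at $\cO(p^4)$. They reached two main conclusions. First, the construction reproduces the Weak Deformation Model (WDM)~\cite{WDM} and not the Factorization Model (FM)~\cite{FM,EKW}, an obstruction that they conjectured to be generic in holography. Second, the direct weak coupling $k_3$ of $K\to3\pi$, whose vector contribution cancels in the models of~\cite{IsiPug,EKW}, is nonzero for the hard-wall AdS metric.

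On the 4-dimensional side, $K\to3\pi$ has been computed at one loop in chiral perturbation theory~\cite{KMW,BDP}. Its $\cO(p^4)$ couplings have been estimated with factorization and resonance exchange~\cite{IsiPug,EKW,Cheng,DAmPor}, and a single vector multiplet was included in large-$N_c$ amplitudes in~\cite{FajGer}. We know of no determination of the contribution of a full tower of resonances beyond $\cO(p^4)$, nor of bounds on it that hold for all metrics.

In this paper we remove the restrictions to $\cO(p^4)$, to one metric and to octet transitions. We first show that the conjectured obstruction does not exist. That a double-trace deformation factorizes at large $N_c$ is expected on general grounds~\cite{Witten,Muck}; what we add is the identification of the two terms missing in~\cite{CCD} and an exact bulk expression for the current.

Our main result is the complete set of $K\to3\pi$ tree amplitudes, Eq.~(\ref{five}), together with optimal bounds on them. The $\Delta I=1/2$ slopes are governed by one function,
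\begin{equation}
\Phi(t)=F(t)^2-2P(t)=\tfrac13+\sum_{k\ge1}\Phi_k\,t^k~,
\end{equation}
where $F$ is the pion form factor and $P$ describes vector exchange in $\pi\pi$ scattering. We will prove that, for every metric,
\begin{equation}\label{intro}
\Phi_k\ge\frac{k+1}{4\,m_\rho^{2k}}\quad(k\ge1)~,\qquad\qquad
k_3\ge 9f^2\,\frac{m_\rho^2}{m_{a_1}^4}\left(1+\frac{m_\rho^2}{m_{a_1}^2}\right)~,
\end{equation}
with $f$ the pion decay constant, and that neither inequality can be improved. Throughout we work at tree level in the bulk and to first order in $G_F$. As in~\cite{CCD}, the $\cO(p^2)$ weak couplings are inputs.

Section~\ref{model} defines the class of models and Section~\ref{double} introduces the weak interaction. The low-energy limit and its relation to the WDM are discussed in Section~\ref{low}. The amplitudes are derived in Section~\ref{amp}. In Section~\ref{role} we prove the bounds and compare with experiment, and Section~\ref{concl} contains our conclusions. The isospin algebra is collected in the Appendix.

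\section{The holographic model}\label{model}

We consider left- and right-handed three-flavor gauge fields on $0<z\le z_0$, with action
\begin{equation}
S_{\rm YM}=\int d^4x\int_0^{z_0}dz\sum_{L,R}\Big\langle \frac{w_1(z)}{2}\cF_{z\mu}\cF_z{}^{\mu}-\frac{w_2(z)}{4}\cF_{\mu\nu}\cF^{\mu\nu}\Big\rangle~,
\end{equation}
supplemented by the Chern-Simons term. Brackets denote flavor traces and $\cF_{MN}=\partial_M\cA_N-\partial_N\cA_M-i[\cA_M,\cA_N]$. The positive weights $w_{1,2}$ encode the metric and a possible dilaton. Chiral symmetry is broken at $z_0$ by a Dirichlet condition on $L_\mu-R_\mu$, while $L_\mu+R_\mu$ obeys a Neumann condition. The hard-wall model of~\cite{HirSan,CCD} has $w_1=w_2=(g_5^2z)^{-1}$.

As in~\cite{SonSte}, the two fields can be joined into one field $\cA_\mu$ on a doubled interval. We choose the coordinate and measure
\begin{equation}
y=\pm\left(1-f^2\int_0^z\frac{dz'}{w_1}\right),\qquad \frac1{f^2}=\int_0^{z_0}\frac{dz}{w_1}~,\qquad d\sigma(y)=\frac{w_2\,|dz|}{f^2}~,
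\end{equation}
with $y>0$ for $R_\mu$ and $y<0$ for $L_\mu$. In the gauge $\cA_y=0$,
\begin{equation}\label{action}
S_{\rm YM}=\frac{f^2}{2}\int d^4x\left[\int_{-1}^1dy\,\tr{\partial_y\cA_\mu\partial_y\cA^\mu}-\frac12\int_{-1}^1d\sigma\,\tr{\cF_{\mu\nu}\cF^{\mu\nu}}\right].
\end{equation}
The geometry now enters only through the even measure $d\sigma=\sigma(y)dy$. For the hard wall,
\begin{equation}\label{hw}
|y|=1-\frac{z^2}{z_0^2}~,\qquad \sigma(y)=\frac{z_0^2}{4(1-|y|)}~.
\end{equation}
By a \emph{geometry} we will mean any nonzero positive even measure with $\int(1-|y|)\,d\sigma<\infty$, which is the condition for a finite pion charge radius. Point masses are allowed, and describe the deconstructed (moose) models. They are limits of smooth weights. When we integrate over $[0,1]$, a point mass at $y=0$ counts with half its weight.

The Goldstone field $U=u^2=\exp(i\sqrt2\phi/f)$ and the chiral sources appear in the boundary values
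\begin{equation}
\cA_\mu(x,-1)=u(l_\mu+i\partial_\mu)u^\dagger~,\qquad \cA_\mu(x,1)=u^\dagger(r_\mu+i\partial_\mu)u~.
\end{equation}
Calling their average $i\Gamma_\mu$ and their difference $u_\mu=iu^\dagger D_\mu Uu^\dagger$, we write
\begin{equation}\label{split}
\cA_\mu=i\Gamma_\mu+\frac y2u_\mu+B_\mu~,\qquad B_\mu(x,\pm1)=0~.
\end{equation}
The first term of Eq.~(\ref{action}) becomes $\frac{f^2}4\tr{u_\mu u^\mu}+\frac{f^2}2\int dy\tr{(\partial_yB_\mu)^2}$, with no cross term. For $l=r=B=0$ the field strength is
\begin{equation}\label{F0}
\cF_{\mu\nu}=\tfrac12\,p(y)\,C_{\mu\nu}~,\qquad p(y)=\tfrac12(1-y^2)~,\qquad C_{\mu\nu}=i[u_\mu,u_\nu]~,
\end{equation}
and the strong couplings are~\cite{HirSan}
\begin{equation}\label{Li}
L_2=2L_1=-\frac{L_3}3=\frac{f^2}{16}\int_0^1(1-y^2)^2d\sigma~,\qquad L_9=\frac{f^2}4\int_0^1(1-y^2)\,d\sigma~.
\end{equation}

The resonances contained in $B_\mu$ solve $-\varphi''=m^2\sigma\varphi$ with $\varphi(\pm1)=0$. Even modes are vectors and odd modes are axial vectors. On $[0,1]$ the respective Green functions are
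\begin{equation}\label{green}
G(y,y')=1-\max(y,y')~,\qquad G_A(y,y')=\min(y,y')\,G(y,y')~.
\end{equation}
We will use the notation
\begin{equation}
(g,h)=\int_0^1gh\,d\sigma~,\qquad (\sG g)(y)=\int_0^1G(y,y')g(y')\,d\sigma(y')~,
\end{equation}
and similarly for $\sG_A$. Both operators are positive and self-adjoint. They are also compact, because their traces are finite. Their largest eigenvalues are $1/m_\rho^2$ and $1/m_{a_1}^2$.

A kaon must be massive in order to decay. We therefore add the usual mass term for the Wilson line $U$~\cite{mass},
\begin{equation}\label{Sm}
S_m=\frac{f^2}4\int d^4x\,\tr{\chi(U+U^\dagger)}~,\qquad \chi={\rm diag}(m_\pi^2,\,m_\pi^2,\,2m_K^2-m_\pi^2)~.
\end{equation}
It will be treated exactly. It leaves the spin-1 multiplets degenerate.

\section{The weak Hamiltonian as a double-trace deformation}\label{double}

Let $S[U,l,r]$ be the action with $B_\mu$ eliminated through its field equation, and define the left current by $\delta S=\int\tr{\delta l_\mu J^\mu}$. The entry $J^\mu_{ab}$ represents $\bar q_{Lb}\gamma^\mu q_{La}$. We take both current-current operators with arbitrary real coefficients,
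\begin{equation}\label{LW}
{\cal L}_W=4\left[(G_{1/2}+G_{3/2})\,J_{\mu\,21}J^\mu_{13}-(G_{1/2}-2G_{3/2})\,J_{\mu\,23}J^\mu_{11}\right]+{\rm h.c.}\equiv\tr{J_\mu\cW J^\mu}~,
\end{equation}
where $\cW$ is a symmetric linear map on flavor matrices. In the standard notation $G_{1/2}=G_8+G_{27}/9$ and $G_{3/2}=5G_{27}/9$. The operator $Q_-$ studied in~\cite{CCD} corresponds to $G_{27}=0$.

\subsection{The boundary action}

A product of currents can be linearized with two auxiliary fields, $j_\mu$ and a multiplier $\ell_\mu$ that identifies $j_\mu$ with the current. The multiplier shifts the source, so the deformed tree-level action is the stationary value of
\begin{equation}\label{leg}
S[U,l+\ell,r]-\int d^4x\,\tr{\ell_\mu j^\mu}+\int d^4x\,\tr{j_\mu\cW j^\mu}~.
\end{equation}
The stationarity conditions,
\begin{equation}
\ell_\mu=2\cW j_\mu~,\qquad j_\mu=J_\mu[U,l+\ell,r]~,
\end{equation}
are the boundary conditions of~\cite{Witten}. The need to keep the last two terms of Eq.~(\ref{leg}) in the on-shell action was pointed out in~\cite{Muck}. Since $\ell=\cO(G_F)$ and $j=J+\cO(G_F)$, the first two terms add up to $S[U,l,r]+\cO(G_F^2)$. The deformed action is therefore
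\begin{equation}\label{fact}
S[U,l,r]+\int d^4x\,\tr{J_\mu\cW J^\mu}+\cO(G_F^2)~,
\end{equation}
with $J_\mu$ the \emph{full} current of the undeformed theory. This is factorization to all chiral orders. The argument makes no use of the form of the bulk action.

\subsection{The complete current}

It remains to see that $J_\mu$ is more than its $\cO(p)$ term. The field equation of Eq.~(\ref{action}) is
\begin{equation}\label{eom}
\partial_y^2B^\nu=\sigma(y)\,D_\mu\cF^{\mu\nu}~,
\end{equation}
and on its solutions a variation of $l_\mu$ leaves the surface term $J^\nu=-f^2u^\dagger\partial_y\cA^\nu(x,-1)u$. The boundary conditions in Eq.~(\ref{split}) imply $\partial_yB(-1)=-\frac12\int_{-1}^1(1-y)\partial_y^2B\,dy$. Hence
\begin{equation}\label{J}
uJ^\nu u^\dagger=-\frac{f^2}2u^\nu+\frac{f^2}2\int_{-1}^1d\sigma\,(1-y)\,D_\mu\cF^{\mu\nu}~.
\end{equation}
The Chern-Simons action adds terms with a Levi-Civita tensor. Iteration of Eqs.~(\ref{eom}) and (\ref{J}) generates the chiral expansion $J=J^{(1)}+J^{(3)}+J^{(5)}+\cdots$. For instance, inserting Eq.~(\ref{F0}) and $\nabla_\mu=\partial_\mu+[\Gamma_\mu,\cdot\,]$ gives, for $l=r=0$,
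\begin{equation}\label{J3}
uJ^{(3)\nu}u^\dagger=iL_9\nabla_\mu[u^\mu,u^\nu]-\tfrac12(L_9-4L_2)\big[u_\mu,[u^\mu,u^\nu]\big]~.
\end{equation}
One can check that this is the current of the $\cO(p^4)$ strong Lagrangian. With external fields $J^{(3)}$ also contains the contact term $H_1$, which requires the usual renormalization and will not be needed here.

The obstruction found in~\cite{CCD} rests on the assumption that the massive modes vanish as $z^3$ at the AdS boundary. In fact they vanish as $1-|y|=z^2/z_0^2$. They do contribute to the coefficient of $z^2$, and their contribution is the integral in Eq.~(\ref{J}).

\section{Low energy regime}\label{low}

Suppressing Lorentz indices, the expansion of Eq.~(\ref{fact}) reads
\begin{equation}\label{exp}
{\cal L}_W=\tr{J^{(1)}\cW J^{(1)}}+2\tr{J^{(1)}\cW J^{(3)}}+\left[2\tr{J^{(1)}\cW J^{(5)}}+\tr{J^{(3)}\cW J^{(3)}}\right]+\cdots~.
\end{equation}
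The prescription of~\cite{CCD} keeps only the first term of Eq.~(\ref{leg}), with $\ell=2\cW J^{(1)}$, and gives instead
\begin{equation}
2\tr{J^{(1)}\cW J^{(1)}}+2\tr{J^{(1)}\cW J^{(3)}}+2\tr{J^{(1)}\cW J^{(5)}}+\cdots~.
\end{equation}
The two differences have separate origins. The omission of the boundary terms counts the $\cO(p^2)$ operator twice. The truncation of the current loses products such as $\tr{J^{(3)}\cW J^{(3)}}$, starting at $\cO(p^6)$.

The couplings $N_i$ are normalized to $G_8$. All of them, even and odd under intrinsic parity, are therefore twice the values obtained by shifting the source. The holographic model thus agrees with the FM, and not with the WDM. For the combination that enters the $K\to3\pi$ slopes one finds
\begin{equation}\label{k3}
k_3\equiv3(N_1+N_2-N_3)=36(L_9-4L_2)=9f^2\int_0^1y^2(1-y^2)\,d\sigma~.
\end{equation}
We will recover this value independently in Section~\ref{role}. The hard wall has $L_2=\frac{11}{72}L_9$, so that $k_3=14L_9$ instead of $7L_9$.

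\section{$K\to3\pi$ to all orders}\label{amp}

We label the kaon by $0$ and the pions by $1,2,3$, and take all momenta incoming, with $p_0^2=m_K^2$, $p_i^2=m_\pi^2$ and $s_i=(p_0+p_i)^2$. The triple $(i,j,k)$ will always be a cyclic permutation of $(1,2,3)$, and $\sum_{\rm cyc}$ runs over the three of them. Note that
\begin{equation}\label{kin}
(p_0-p_i)\cdot(p_j-p_k)=s_j-s_k~,\qquad (p_0+p_i)\cdot(p_j-p_k)=0~.
\end{equation}
At first order in $G_F$, the tree amplitude is obtained by solving the strong field equations with $\phi=\sum_nT_ne^{-ip_nx}+\cdots$ and extracting from ${\cal L}_W$ the term linear in each of the four flavor matrices $T_n$. The pion matrices $T_i$ are traceless and lie in the upper $2\times2$ block. For a $K^+$ or $K^0$ we have $T_0=\kappa\,e_3^\dagger$, where $\kappa$ is an isospin doublet and $e_a$ are the unit column vectors.

The four legs are shared between the two currents as $2+2$ or $1+3$. The Chern-Simons term affects neither case. No Levi-Civita structure can be built from the two momenta of a two-leg field. In a three-leg current the only such structure is $\epsilon^{\mu\nu\rho\tau}p_{a\nu}p_{b\rho}p_{c\tau}$, and it is contracted with the remaining momentum $-(p_a+p_b+p_c)_\mu$.

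The strangeness-changing current must carry the kaon. The other current carries only pions, and by isospin and $G$-parity only its isovector part $I_\mu$ contributes. We may therefore use
\begin{equation}\label{omega}
{\cal L}_W=4\,\omega(I_\mu)\begin{pmatrix}J^\mu_{13}\\ J^\mu_{23}\end{pmatrix},\qquad
\omega(T)=G_{1/2}\,(T_{21},\,T_{22})+G_{3/2}\,(T_{21},\,2T_{11})~.
\end{equation}
We abbreviate the row vectors $\omega(T_i)$ as $\omega_i$, and set $C_i=[T_j,T_k]$ and $\Dk=m_K^2-m_\pi^2$.

\subsection{Two-leg fields and the strong vertex}

At first order in $\phi$ the field strength and $B_\mu$ vanish, and $J_\mu=f\partial_\mu\phi/\sqrt2$. At second order $C_{\mu\nu}=\frac{2i}{f^2}[\partial_\mu\phi,\partial_\nu\phi]$ is an exact two-form. For a pair of legs with invariant mass squared $t$, it follows that
\begin{equation}
\partial^\mu\partial_\rho C^{\rho\nu}-\partial^\nu\partial_\rho C^{\rho\mu}=\Box C^{\mu\nu}=-tC^{\mu\nu}~.
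\end{equation}
Eq.~(\ref{eom}) is then solved by
\begin{equation}\label{psi}
B^\nu=-\tfrac12(\sG\psi)\,\partial_\rho C^{\rho\nu}~,\qquad \cF^{\mu\nu}=\tfrac12\psi\,C^{\mu\nu}~,\qquad \psi=p+t\,\sG\psi~,
\end{equation}
with $\psi(t,y)$ extended as an even function of $y$. The amplitudes will depend on two integrals of $\psi$,
\begin{equation}\label{FP}
F(t)=1+t\,(1,\psi)~,\qquad P(t)=\tfrac13+t\,(p,\psi)~.
\end{equation}
Their poles lie at the vector masses, so their Taylor series converge for $|t|<m_\rho^2$. This disk contains the decay region.

For legs $a,b$ with total momentum $q$ one has
\begin{equation}
f^2\partial_\mu C^{\mu\nu}=[T_a,T_b]\left[t\,(p_a-p_b)^\nu-(p_a^2-p_b^2)\,q^\nu\right].
\end{equation}
The first term in Eq.~(\ref{J}) contributes $-\frac i2[\phi,\partial^\nu\phi]$ to $J^\nu$, and the second contributes $\frac{f^2}2(1,\psi)\partial_\mu C^{\mu\nu}$. The two-leg current is thus
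\begin{equation}\label{J2}
J^\nu_{ab}=\tfrac12[T_a,T_b]\left[F(t)\,(p_a-p_b)^\nu-\frac{F(t)-1}{t}\,(p_a^2-p_b^2)\,q^\nu\right],
\end{equation}
which identifies $F$ as the pion form factor. The $q^\nu$ term drops out of the amplitude by Eq.~(\ref{kin}). Since $[T_0,T_i]=-T_i\kappa\,e_3^\dagger$, the $2+2$ contribution is
\begin{equation}\label{A22}
A_{2+2}=-\sum_{\rm cyc}(s_j-s_k)\,F(s_i)^2\,\omega(C_i)T_i\,\kappa~.
\end{equation}

The same solution determines the strong four-meson vertex. On shell, the terms of Eq.~(\ref{action}) quadratic in $B$ cancel half of the linear ones, so one of the two field strengths may be replaced by Eq.~(\ref{F0}). Including the two-derivative and mass terms,
\begin{equation}
{\cal L}_{\phi^4}=\frac{1}{12f^2}\tr{[\phi,\partial_\mu\phi][\phi,\partial^\mu\phi]+\chi\phi^4}-\frac{f^2}8\tr{C_{\mu\nu}\,(p,\psi)\,C^{\mu\nu}}~,
\end{equation}
where $t\to-\Box$ in $\psi$. Eq.~(\ref{kin}) gives
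\begin{equation}
(p_0\!\cdot\! p_j)(p_i\!\cdot\! p_k)-(p_0\!\cdot\! p_k)(p_i\!\cdot\! p_j)=-\tfrac14s_i(s_j-s_k)~.
\end{equation}
For our momenta and \emph{arbitrary} flavor matrices, the vertex $V$ is then
\begin{equation}\label{V}
f^2V=-\frac12\sum_{\rm cyc}(s_j-s_k)\,P(s_i)\,\tr{[T_0,T_i][T_j,T_k]}+\frac1{12}\sum_{24\ \rm perm}\tr{\chi T_0T_1T_2T_3}~.
\end{equation}
The value $P(0)=1/3$ is the known sum rule for $\pi\pi$ scattering in these models~\cite{SakSug,HirSan}.

\subsection{Three-leg currents}

The three-leg current involves the axial resonances, but we need only its divergence, because the one-leg current is a gradient. The term in which leg $n$ stands alone is $\int\tr{\partial_\mu\theta_n\,J^\mu}$, with $\theta_n=2\sqrt2fR_ne^{-ip_nx}$. By Eq.~(\ref{omega}), $R_i=e_3\,\omega_i$, and $R_0$ is the traceless $2\times2$ matrix defined by $\tr{R_0T}=\omega(T)\kappa$.

At $l=r=0$ the 5-dimensional action is invariant under $\delta U=-iU\theta$, $\delta l_\mu=\partial_\mu\theta$. Combining this with the field equation of $U$, we get
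\begin{equation}\label{ward}
\int\tr{\partial_\mu\theta_nJ^\mu}=\frac{if^2}4\int\tr{\theta_n(U^\dagger\chi-\chi U)}
\;\longrightarrow\;\frac{f}{\sqrt2}M_n^2\int\Big\langle\theta_n\Big(\phi-\frac{\phi^3}{3f^2}\Big)\Big\rangle~.
\end{equation}
In the last step we kept the terms with three legs, using that $\phi$ has no two-leg part. The mass $M_n$ is that of the channel selected by $R_n$, so that $M_0=m_\pi$ and $M_i=m_K$.

The three-leg part of $\phi$ follows from its field equation, and satisfies $\tr{R_n\phi}=V_n/(M_n^2-p_n^2)$. Here $V_n$ is the vertex~(\ref{V}) with $T_n$ replaced by $R_n$. Consequently
\begin{equation}\label{A13}
A_{1+3}=\sum_{n=0}^32M_n^2\left[\frac{f^2V_n}{M_n^2-p_n^2}-\frac{S_n}3\right],
\end{equation}
where $S_n$ is the trace of $R_n$ with the sum of the six ordered products of the other three matrices. From $\{T_j,T_k\}=\tr{T_jT_k}$ one finds $S_i=\tr{T_jT_k}\,\omega_i\kappa$ and $S_0=S_1+S_2+S_3$.

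Consider first the terms without derivatives. The mass term in Eq.~(\ref{V}) contributes $m_\pi^2S_0/3$ to $f^2V_0$. It contributes $(m_K^2+m_\pi^2)S_i/6$ to $f^2V_i$, because one of the four flavor lines is strange. These terms add up to
\begin{equation}
2S_0\left[m_\pi^2\left(-\frac{m_\pi^2}{3\Dk}-\frac13\right)+m_K^2\left(\frac{m_K^2+m_\pi^2}{6\Dk}-\frac13\right)\right]=-\frac{m_K^2}3S_0~.
\end{equation}
In the derivative terms, the replacement $T_0\to R_0$ turns the trace in Eq.~(\ref{V}) into $\omega([T_i,C_i])\kappa$. The sum of the three pion replacements turns it into $\Theta_i\kappa$, with
\begin{equation}
\Theta_i=\omega_iC_i-\omega_jT_kT_i+\omega_kT_jT_i~.
\end{equation}
Adding Eq.~(\ref{A22}), we arrive at the full amplitude
\begin{align}\label{master}
A=\sum_{\rm cyc}\bigg\{&-\frac{m_K^2}3\tr{T_jT_k}\,\omega_i-(s_j-s_k)\,F(s_i)^2\,\omega(C_i)T_i\nonumber\\
&+(s_j-s_k)\,\frac{P(s_i)}{\Dk}\Big[m_\pi^2\,\omega([T_i,C_i])-m_K^2\,\Theta_i\Big]\bigg\}\,\kappa~.
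\end{align}
No expansion in momenta or masses has been made.

\subsection{The five amplitudes}

The isospin reduction of Eq.~(\ref{master}) is carried out in the Appendix. It involves three functions,
\begin{equation}\label{three}
\Phi=F^2-2P~,\qquad \widetilde\Phi=-\frac{F^2}2+\frac{m_K^2+8m_\pi^2}{4\Dk}\,P~,\qquad \Psi=F^2+\frac{3m_K^2}{2\Dk}\,P~.
\end{equation}
For any function $g$ we define
\begin{equation}
D_i[g]=(s_i-s_k)\,g(s_j)+(s_i-s_j)\,g(s_k)~,\qquad E[g]=\sum_{\rm cyc}(s_j-s_k)\,g(s_i)~,
\end{equation}
and we set ${\cal M}_i=\frac13m_K^2+D_i[\Phi]$ and $\widetilde{\cal M}_i=\frac13m_K^2+D_i[\widetilde\Phi]$. With the pions numbered in the order written,
\begin{align}\label{five}
A(K_L\to\pi^0\pi^0\pi^0)&=(G_{1/2}-2G_{3/2})\,m_K^2~,\nonumber\\
A(K_L\to\pi^+\pi^-\pi^0)&=G_{1/2}\,{\cal M}_3-2G_{3/2}\,\widetilde{\cal M}_3~,\nonumber\\
A(K_S\to\pi^+\pi^-\pi^0)&=G_{1/2}\,E[F^2]+G_{3/2}\big(D_2[\Psi]-D_1[\Psi]\big)~,\\
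A(K^+\to\pi^0\pi^0\pi^+)&=-G_{1/2}\,{\cal M}_3-G_{3/2}\big(\widetilde{\cal M}_3+\tfrac32D_3[\Psi]\big)~,\nonumber\\
A(K^+\to\pi^+\pi^+\pi^-)&=-G_{1/2}({\cal M}_1+{\cal M}_2)-G_{3/2}\big(\widetilde{\cal M}_1+\widetilde{\cal M}_2+\tfrac32D_3[\Psi]\big)~.\nonumber
\end{align}

Let $s_0=\frac13m_K^2+m_\pi^2$, $Y=(s_3-s_0)/m_\pi^2$ and $X=(s_2-s_1)/m_\pi^2$. Around the center of the Dalitz plot,
\begin{equation}
D_3[g]=3m_\pi^2\,g(s_0)\,Y-\tfrac32m_\pi^4\,g'(s_0)\left(Y^2-\tfrac13X^2\right)+\cdots~.
\end{equation}
The standard Dalitz coefficients, in the conventions of~\cite{BDP}, are therefore $\zeta_1=\zeta_3=0$ and
\begin{align}\label{dalitz}
\alpha_1&=\tfrac13G_{1/2}m_K^2~,&\beta_1&=-3G_{1/2}m_\pi^2\Phi(s_0)~,&\xi_1&=-\tfrac32G_{1/2}m_\pi^4\Phi'(s_0)~,\nonumber\\
\alpha_3&=-\tfrac23G_{3/2}m_K^2~,&\beta_3&=6G_{3/2}m_\pi^2\widetilde\Phi(s_0)~,&\xi_3&=-\tfrac32G_{3/2}m_\pi^4\widetilde\Phi'(s_0)~,\\
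&&\gamma_3&=\tfrac{3\sqrt3}2G_{3/2}m_\pi^2\Psi(s_0)~,&\xi_3'&=-\tfrac94G_{3/2}m_\pi^4\Psi'(s_0)~.\nonumber
\end{align}

Two limits provide checks. For $F=1$ and $P=1/3$ we recover the $\cO(p^2)$ amplitudes, with the mass dependence of the 27-plet terms given in~\cite{BDP}. At the next order Eqs.~(\ref{Li}) and (\ref{FP}) give $F'(0)=2L_9/f^2$ and $P'(0)=4L_2/f^2$. Hence $9f^2\Phi'(0)=k_3-24L_3$ with $k_3$ as in Eq.~(\ref{k3}). This is the combination that controls $\beta_1$ and $\xi_1$ at $\cO(p^4)$~\cite{KMW,CCD}.

Eq.~(\ref{five}) shows that spin-1 exchange corrects neither $K_L\to3\pi^0$ nor the center of any Dalitz plot, at any order. It also contains a CP-conserving $\Delta I=1/2$ contribution to $K_S\to\pi^+\pi^-\pi^0$, fixed by the pion form factor alone. This term starts at $\cO(p^6)$, where it equals $-\frac12G_{1/2}(F^2)''(0)\,(s_1-s_2)(s_2-s_3)(s_3-s_1)$.

\section{The role of spin-1 mesons in $K\to3\pi$}\label{role}

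To discuss the cancellation found in~\cite{IsiPug,EKW}, we must separate the direct weak vertices from the pole graphs. The latter have a lowest-order $K$--$\pi$ transition on an external leg. That transition is proportional to $p_n^2$, so these graphs are given by the first term of Eq.~(\ref{A13}) with the prefactor $M_n^2$ replaced by $p_n^2$. The replacement interchanges $m_K^2$ and $m_\pi^2$ inside the square bracket of Eq.~(\ref{master}). For $\Delta I=1/2$ we have $\Theta_i=\omega([T_i,C_i])$, so it reverses the sign of $P$. The higher-order pole graphs thus contribute $+2(P-\frac13)$ to $\Phi$, and
\begin{equation}
\Phi=\tfrac13+2\left(P-\tfrac13\right)+\cK~,\qquad \cK=F^2-1-4\left(P-\tfrac13\right).
\end{equation}
The function $\cK(t)$ collects the direct terms of all orders beyond the lowest. Its slope is $\cK'(0)=k_3/(9f^2)$.

\subsection{Bounds at every order}

Let a subscript $k\ge1$ denote the coefficient of $t^k$, which enters the amplitudes at $\cO(p^{2k+2})$, and put $\lambda=1/m_\rho^2$. From Eqs.~(\ref{psi}) and (\ref{FP}),
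\begin{equation}
F_k=(1,\sG^{k-1}p)~,\qquad P_k=(p,\sG^{k-1}p)~.
\end{equation}
The kernel $G$ and the function $p$ are positive, and $1-2p=y^2$. Hence
\begin{equation}\label{b1}
P_k>0~,\qquad F_k-2P_k=(y^2,\sG^{k-1}p)\ge0~.
\end{equation}

Now let $\varphi$ be the $\rho$ wave function, $\sG\varphi=\lambda\varphi$. It can be chosen nonnegative, by the usual Perron-Frobenius argument: replacing $\varphi$ by $|\varphi|$ cannot decrease $(\varphi,\sG\varphi)$. As a positive superposition of the functions $G(\cdot,y')$, it is concave and nonincreasing and vanishes at $y=1$. With $\varphi(0)=1$ this implies $1-y\le\varphi\le1$. Using $p(y')=\int_0^1G(y,y')\,dy$, we obtain
\begin{equation}\label{b2}
F_k\ge(\varphi,\sG^{k-1}p)=\lambda^{k-1}(\varphi,p)=\lambda^k\int_0^1\varphi\,dy\ge\frac{\lambda^k}2~.
\end{equation}
The variational principle for the lowest mass gives a complementary bound,
\begin{equation}\label{b3}
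P_k\le\lambda^{k-1}(p,p)\le\lambda^k\int_0^1p'^2\,dy=\frac{\lambda^k}3~.
\end{equation}

Since $(F^2)_k=2F_k+\sum_{n=1}^{k-1}F_nF_{k-n}$, Eqs.~(\ref{b1}) and (\ref{b2}) imply that in every geometry
\begin{equation}\label{bounds}
\Phi_k\ge\frac{k+1}{4\,m_\rho^{2k}}~,\qquad\qquad \cK_k\ge\frac{k-1}{4\,m_\rho^{2k}}\qquad\qquad(k\ge1)~.
\end{equation}
These bounds are optimal. A point mass at $y=0$, which is the three-site moose, has $F_k=\lambda^k/2$ and $P_k=\lambda^k/4$, and saturates all of them at once. In particular, the direct terms cannot cancel at $\cO(p^6)$ or at any higher order, even with a single vector multiplet.

The same inequalities give $(F^2)_k\ge4P_k$. Therefore $\Psi_k>0$, and $\widetilde\Phi_k<0$ whenever $16m_\pi^2<7m_K^2$. For physical masses $\Phi$, $\Psi$ and $-\widetilde\Phi$ are also positive at $t=0$. Every chiral order thus adds to each slope in Eq.~(\ref{dalitz}) with the same sign, whatever the metric.

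\subsection{The $\cO(p^4)$ coupling and the $a_1$ mass}

At $k=1$ Eq.~(\ref{bounds}) only states that $k_3\ge0$. By Eq.~(\ref{k3}), equality requires $d\sigma$ to be concentrated at $y=0$, and then there is no axial resonance. A connection between $L_9-4L_2$ and the axial states is also visible in a sum rule of~\cite{Colangelo}. We now turn it into an optimal inequality.

Let $r=m_\rho^2/m_{a_1}^2$, which is less than one because $G_A<G$. The convex function $y^2(1+y)$ lies above its tangent at $y=r$:
\begin{equation}
y^2(1+y)\ge ay-b~,\qquad a=2r+3r^2~,\qquad b=r^2+2r^3~.
\end{equation}
Define $h(y)=y\sqrt{1-y^2}$, so that $k_3=9f^2(h,h)$, and note that $h(y)/(1-y)$ is increasing. For $y\le y'$, Eq.~(\ref{green}) then gives
\begin{equation}
aG_A(y,y')-bG(y,y')=(1-y')(ay-b)\le(1-y')\,\frac{h(y)^2}{1-y}\le h(y)\,h(y')~.
\end{equation}
By symmetry the inequality between the two ends holds for all $y,y'$.

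We integrate it against the $a_1$ wave function $\varphi_A$ in both variables. This function can be chosen nonnegative on $[0,1]$, with $(\varphi_A,\varphi_A)=1$. The Cauchy-Schwarz inequality yields
\begin{equation}
\frac a{m_{a_1}^2}\le b\,(\varphi_A,\sG\varphi_A)+(h,\varphi_A)^2\le\frac b{m_\rho^2}+(h,h)~.
\end{equation}
Since $ar-b=r^2(1+r)$, we conclude that
\begin{equation}\label{a1}
k_3=36(L_9-4L_2)\ge\frac{9f^2}{m_\rho^2}\,r^2(1+r)~,
\end{equation}
which is the second bound in Eq.~(\ref{intro}).

Equality holds for the four-site moose, with point masses $M$ at $y=\pm r$. Indeed, it has $1/m_\rho^2=M(1-r)$, $1/m_{a_1}^2=Mr(1-r)$ and $(h,h)=Mr^2(1-r^2)$. The bound is therefore optimal for every pair of masses. For $f=92.4$~MeV, $m_\rho=775$~MeV and $m_{a_1}=1230$~MeV it reads $k_3\ge0.028$.

\subsection{The hard wall and the data}

For a smooth weight, Eq.~(\ref{psi}) is equivalent to $-\psi''-t\sigma\psi=1$ with $\psi'(0)=\psi(1)=0$. Moreover $F=-\psi'(1)$ and $P=\int_0^1\psi\,dy$. For the weight~(\ref{hw}), with $\eta=z_0\sqrt t$ and $\bar z=z/z_0$, the solution in terms of Bessel functions is
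\begin{equation}
\psi=\frac{8\bar z\,J_1(\eta\bar z)}{\eta^3J_0(\eta)}-\frac{4\bar z^2}{\eta^2}~.
\end{equation}
It gives
\begin{align}
F&=\frac4{\eta^2}\left[\frac1{J_0(\eta)}-1\right]=1+\frac3{16}\eta^2+\frac{19}{576}\eta^4+\cdots~,\\
P&=\frac{16J_2(\eta)}{\eta^4J_0(\eta)}-\frac2{\eta^2}=\frac13+\frac{11}{192}\eta^2+\frac{19}{1920}\eta^4+\cdots~.
\end{align}
The expression for $F$ was obtained in~\cite{GriRad}.

With $z_0=2.405/m_\rho$, $m_K=495$~MeV and $m_\pi=139.6$~MeV one has $F(s_0)=1.220$, $P(s_0)=0.400$, $\Phi(s_0)=0.688$ and $m_\pi^2\Phi'(s_0)=0.094$. Table~\ref{tab} lists ratios in which the weak couplings cancel. The terms beyond $\cO(p^4)$ nearly double $\xi_1$, so the truncation at that order is a poor approximation to the model.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline
 & $\cO(p^2)$ & $\cO(p^4)$, $k_3$ of \cite{CCD} & $\cO(p^4)$, Eq.~(\ref{k3}) & all orders & fit~\cite{DKN}\\
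\hline
$-\beta_1/\alpha_1$ & 0.24 & 0.37 & 0.42 & 0.49 & 0.285(3)\\
$\xi_1/\beta_1$ & 0 & 0.034 & 0.042 & 0.068 & 0.045(5)\\
$\beta_3/\alpha_3$ & 0.25 & -- & 0.36 & 0.41 & 0.34(5)\\
$-\gamma_3/\alpha_3$ & 0.48 & -- & 0.62 & 0.66 & 0.37(4)\\
\hline
\end{tabular}
\caption{Tree-level ratios of Dalitz coefficients in the hard-wall model. The errors of the fitted coefficients have been combined in quadrature.}\label{tab}
\end{table}

The signs in the table are all reproduced, and the flat $K_L\to3\pi^0$ amplitude agrees with the measured quadratic slope, $0.0006\pm0.0012$~\cite{DKN}. However, the complete tree amplitudes overestimate the relative slopes. Our bounds show that this cannot be cured by changing the metric. Summing the first series in Eq.~(\ref{bounds}), we get
\begin{equation}\label{nogo}
-\frac{\beta_1}{\alpha_1}=\frac{9m_\pi^2}{m_K^2}\,\Phi(s_0)\ge\frac{3m_\pi^2}{4m_K^2}\left[1+\frac3{(1-s_0/m_\rho^2)^2}\right]=0.318~,
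\end{equation}
which exceeds the measured value.

The conflict is sharper if the geometry is also required to reproduce the pion charge radius, $6F_1=(0.659~{\rm fm})^2$~\cite{PDG}. Eq.~(\ref{b2}) for $k\ge2$ then gives $F(s_0)\ge1.205$, and Eq.~(\ref{b3}) gives $P(s_0)\le0.401$. It follows that $-\beta_1/\alpha_1\ge0.46$. Effects absent from the model, such as scalar exchange and chiral loops, are therefore indispensable. Loops are indeed known to be large in these decays~\cite{KMW,BDP}, and the table should not be read as a substitute for a fit that includes them.

\section{Conclusions}\label{concl}

We have shown that the double-trace description of the weak interaction realizes factorization exactly in holographic models. The apparent equivalence with the Weak Deformation Model came from omitting the boundary terms of the deformed action and the resonance part of the current. Restoring them doubles the $\cO(p^4)$ couplings and determines all higher orders.

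This allowed us to obtain every $K\to3\pi$ tree amplitude in closed form, for an arbitrary metric. The absence of a cancellation, previously established for one coupling in one geometry, turns out to hold at every chiral order in every geometry with an axial resonance. The size of each term is bounded from below by the $\rho$ and $a_1$ masses, and the bounds are attained by three- and four-site mooses.

Our results apply to the two-derivative bulk theory with the mass term~(\ref{Sm}). They do not include nonfactorizable $1/N_c$ corrections, scalar resonances or flavor breaking in the spin-1 sector, and they do not explain the size of $G_8$. Within this class the spin-1 contribution is now known completely, and Eq.~(\ref{nogo}) shows that it is too large to describe the Dalitz plots by itself. A natural next step is to combine Eq.~(\ref{five}) with scalar exchange and $\pi\pi$ rescattering.

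\section*{Appendix}

Traceless $2\times2$ matrices obey $TT'=\frac12\tr{TT'}+\frac12[T,T']$. For any $\omega$ it follows that
\begin{equation}
\omega([T_i,C_i])=2Z_i~,\qquad Z_i\equiv\tr{T_iT_j}\,\omega_k-\tr{T_iT_k}\,\omega_j~,
\end{equation}
and for any function $g$
\begin{equation}\label{ZD}
\sum_{\rm cyc}(s_j-s_k)\,g(s_i)\,Z_i=-\sum_{\rm cyc}\tr{T_jT_k}\,\omega_i\,D_i[g]~.
\end{equation}
Since Eq.~(\ref{master}) is linear in $\omega$, we treat the two isospin components separately.

For $\Delta I=1/2$ we have $\omega(T)=G_{1/2}\,e_2^\dagger T$, and therefore
\begin{equation}
\Theta_i=2Z_i~,\qquad \omega(C_i)T_i=-Z_i+\tfrac12G_{1/2}\tr{T_1[T_2,T_3]}\,e_2^\dagger~.
\end{equation}
Using Eq.~(\ref{ZD}), the amplitude becomes
\begin{equation}\label{A12}
A_{1/2}=-\sum_{\rm cyc}\tr{T_jT_k}\,\omega_i\kappa\;{\cal M}_i-\tfrac12G_{1/2}\tr{T_1[T_2,T_3]}\,(e_2^\dagger\kappa)\,E[F^2]~.
\end{equation}

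For $\Delta I=3/2$, direct evaluation on the Pauli matrices $\tau_a$ gives
\begin{equation}
\sum_a\omega(\tau_a)\tau_a=0~,\qquad \omega(T)T'-\omega(T')T=-\tfrac12\,\omega([T,T'])~.
\end{equation}
The first relation implies $\sum_{\rm cyc}\omega_iC_i=0$. With $\Omega_i\equiv\frac12[\omega(C_i)T_i+\omega_iC_i]$, the second implies $\omega(C_i)T_i=\Omega_i+\frac12Z_i$ and $\omega_iC_i=\Omega_i-\frac12Z_i$. Hence
\begin{equation}
\Theta_i=\omega_iC_i+\tfrac12Z_i-\tfrac12(\omega_jC_j+\omega_kC_k)=\tfrac32\Omega_i-\tfrac14Z_i~,
\end{equation}
and
\begin{equation}\label{A32}
A_{3/2}=-\sum_{\rm cyc}\left[\tr{T_jT_k}\,\omega_i\kappa\;\widetilde{\cal M}_i+(s_j-s_k)\,\Psi(s_i)\,\Omega_i\kappa\right].
\end{equation}

The incoming $K^+$ and $K^0$ have $\kappa=e_1$ and $\kappa=e_2$. The outgoing $\pi^+$, $\pi^-$ and $\pi^0$ have $T=e_2e_1^\dagger$, $e_1e_2^\dagger$ and $\tau_3/\sqrt2$. The values of $(\Omega_1\kappa,\Omega_2\kappa,\Omega_3\kappa)/G_{3/2}$ are $(-\frac32,\frac32,0)$ for both $K^+$ modes, $(-1,-1,2)/\sqrt2$ for $K^0\to\pi^+\pi^-\pi^0$, and zero for $K^0\to3\pi^0$. For $\pi^+\pi^-\pi^0$ one also has $\tr{T_1[T_2,T_3]}=-\sqrt2$.

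Finally, CP acts as $\phi\to-\phi^T$, so the $\bar K^0$ amplitude is the $K^0$ amplitude with $\pi^+$ and $\pi^-$ interchanged. The $K_L$ and $K_S$ amplitudes are thus $\sqrt2$ times the parts of the $K^0$ amplitude that are even and odd under $s_1\leftrightarrow s_2$. Substitution in Eqs.~(\ref{A12}) and (\ref{A32}) gives Eq.~(\ref{five}).

\end{document}
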